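# A short proof of Zaitsev's strong approximation for the $L_1$-norm of kernel density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zaitsev proved an exponential coupling inequality between a normal variable and the centred $L_1$-norm of a kernel density estimator, for an arbitrary density. We give a short proof of a stronger statement. Adding one observation changes the norm by a bounded amount that depends only on nearby observations. This yields a Stein identity whose coefficient is concentrated by Hoeffding's inequality, and an integration by parts turns the identity into the coupling.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. real random variables with law $\mu$ and density $f$. Write $\mu(g)=\int g\,d\mu$, $\|g\|=\int|g|\,dx$, and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. Let $K$ be a measurable kernel vanishing outside $[-\frac12,\frac12]$, with $\int K=1$ and $\kappa=\sup|K|<\infty$. Put $k=\|K\|$ and $\nu=\|K^2\|$, so that $1\le k^2\le\nu\le\kappa^2$. For a bandwidth $h>0$, let $K_x(y)=K((x-y)/h)$ and
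$$
f_n(x)=\frac1{nh}\sum_{i=1}^nK_x(X_i),\qquad
W=\sqrt n\,\big(\|f_n-\mathbb Ef_n\|-\mathbb E\|f_n-\mathbb Ef_n\|\big),\qquad s^2=\operatorname{Var}W.
$$
Define
$$
\rho(t)=\frac1\nu\int K(u)K(u+t)\,du,\qquad
\varphi(r)=\frac2\pi\int_0^r\arcsin t\,dt,\qquad
\sigma^2=\nu\int_{-1}^1\varphi(\rho(t))\,dt.
$$
Then $0<\sigma^2\le2\nu$. The letter $A$ denotes absolute constants and $C$ denotes constants depending only on $K$. Both may change from line to line.

### Known results

Csörgő and Horváth [5] proved a central limit theorem for $L_p$-norms of density estimators under regularity conditions. Mason proved that, for every density, $W\Rightarrow N(0,\sigma^2)$ and $s\to\sigma$ when $h\to0$ and $nh^2\to\infty$; see [6, Theorem 8.9] and [8].

Zaitsev [15, Theorem 2] quantified this. For large $n$ and each fixed $x>0$, he constructed a standard normal $Z$ such that, for all $z>0$,
$$
\begin{aligned}
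\mathbb P\big(|W-\sigma Z|\ge y_n+x+z\big)\le A\Big[&\exp\Big(-\frac{x}{A\sigma\tau_n^*}\Big)+\mathbb P\big(|\partial_nZ|\ge z/2\big)\\
&+\exp\Big(-\frac{z}{A\kappa\sqrt{\Omega_n}}\log^*\log^*\frac{z}{A\kappa\sqrt{\Omega_n}}\Big)\Big].
\end{aligned}\tag{1}
$$
Here $\log^*b=\max(e,\log b)$. The parameters $y_n,\tau_n^*,\Omega_n,\partial_n$ tend to zero and depend on auxiliary sets $E_n$. Section 5 gives their definitions and the hypotheses in full.

The argument in [15] involves seventeen lemmas. It reduces the Poissonized statistic to a sum of 1-dependent vectors, applies Heinrich's cumulant bounds, estimates an exceptional set separately, and invokes the quantitative de-Poissonization theorem of [14]. The sequel [16] evaluates the parameters in examples. I know of no other proof of (1).

### What is new

Let $\Phi$ be the standard normal distribution function and $F_W$ that of $W$. With an independent uniform variable $U_0$ on $(0,1)$, define the *quantile coupling*
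$$
Z=\Phi^{-1}\big((1-U_0)F_W(W-)+U_0F_W(W)\big).
$$
From now on $Z$ denotes this standard normal variable. Put
$$
P=\sup_x\mu[x,x+2h],\qquad
\omega=\sup_{|t|\le h}\|f(\cdot+t)-f\|,\qquad
\Lambda=\int\min\Big\{f,\sqrt{\tfrac f{nh}}\Big\}\,dx .
$$

**Theorem 1.** *For every density $f$, all $n\ge2$ and all $h,x>0$,*
$$
\mathbb P(|W-sZ|\ge x)\le A\exp\Big(-\frac{s\,x}{Ak^2(\sqrt P+n^{-1/4})}\Big),\tag{a}
$$
$$
|s^2-\sigma^2|\le C\,(\omega+\Lambda+P+n^{-1}).\tag{b}
$$

**Theorem 2.** *Under Zaitsev's hypotheses there is an $n_0$ such that, for all $n\ge n_0$ and all $x,z>0$,*
$$
\mathbb P(|W-\sigma Z|\ge x+z)\le A\exp\Big(-\frac{x}{A\sigma\tau_n^*}\Big)+\mathbb P(|\partial_nZ|\ge z).\tag{2}
$$

As in [15], $A$ is absolute and $n_0$ depends on $f$, $K$, $(h_n)$ and $(E_n)$. Inequality (2) implies (1). It removes the shift $y_n$ and the last term, and one coupling serves for all $x$. It therefore also implies [15, Theorem 4], which obtains uniformity in $x$ at the price of further error terms. The other two results of [15] are recovered in Section 6.

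### Tools and credit

Apart from Stirling's formula and the local limit theorem for sums of uniform variables, we quote four classical facts. No lemma of [15] is assumed.

**(F1)** Among all couplings of $W$ with a standard normal variable, the quantile coupling minimizes $\|W-sZ\|_p$ for every $p\ge1$ [12, Theorem 8.1].

**(F2)** (Hoeffding.) If $\xi_j$ are independent, $|\xi_j|\le c_j$ and $\sum c_j<\infty$, then $\|\sum(\xi_j-\mathbb E\xi_j)\|_p\le A(p\sum c_j^2)^{1/2}$ for $p\ge2$.

**(F3)** (Berry–Esseen in the plane; see [13, Theorem 1.1].) Let $\xi_j\in\mathbb R^2$ be independent and centred, and let their sum have identity covariance. On every convex Borel set, the law of $\sum\xi_j$ differs from the standard normal law by at most $A\sum\mathbb E|\xi_j|^3$.

**(F4)** (Sheppard.) Jointly normal centred variables $N_1,N_2$ with correlation $r$ satisfy $\mathbb E\operatorname{sgn}N_1\operatorname{sgn}N_2=\frac2\pi\arcsin r$.

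Facts (F3) and (F4) are used only to evaluate the variance. The proof in [15] also uses a bivariate Berry–Esseen theorem for that purpose.

The idea of deriving exponential couplings from Stein coefficients is Chatterjee's [4]. So is inequality (5) below, which he proved by a fixed-point argument; see also [11]. We give a direct proof. Smoothing at a scale depending on $p$ is in the spirit of Bonis [2] and Fang and Koike [7]. Identities of type (3) are studied by Goldstein [9], and ours comes from a resampling argument like that of [3]. Related general coupling bounds appear in [1, 10].

## 2. A coupling lemma

In this section $W$ is any bounded centred random variable with variance $s^2$, and $Z$ is its quantile coupling.

**Lemma 3.** *Let $B>0$ and $0<\epsilon\le1$. Suppose that random variables $\gamma,\eta$ satisfy $|\gamma|\le B^2$, $|\eta|\le B\epsilon^2$ and*
$$
\mathbb E[Wg(W)]=\mathbb E[\gamma\,g'(W+\eta)]\qquad\text{for all }g\in C^1(\mathbb R).\tag{3}
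$$
*Then, for every even $p\ge2$,*
$$
s\,\|W-sZ\|_p\le\sqrt p\,\big\|\mathbb E(\gamma\mid W)-s^2\big\|_p+10\,pB^2\epsilon .
$$

*Proof.* We may assume $s>0$ and, by scaling, $B=1$. Taking $g(w)=w$ gives $s^2=\mathbb E\gamma\le1$.

*Step 1: smoothing removes the shift $\eta$.* Let $N$ be standard normal and independent of $(W,\gamma,\eta)$. Put
$$
\delta=\epsilon\sqrt p,\qquad V=W+\delta N,\qquad r=\sqrt{s^2+\delta^2},\qquad t=\eta/\delta,\qquad M=e^{tN-t^2/2}.
$$
Let $g'$ be continuous with compact support. By (3), Gaussian integration by parts, and a translation of $N$ by $t$,
$$
\mathbb E[Vg(V)]=\mathbb E[\gamma g'(V+\eta)]+\delta^2\,\mathbb Eg'(V)=\mathbb E[(\gamma M+\delta^2)g'(V)].
$$
Let $q$ be the density of $V$, which is smooth and positive, and let $T(v)=q(v)^{-1}\int_v^\infty wq(w)\,dw$. Since $\mathbb EV=0$, we have $T\ge0$, and integration by parts gives $\mathbb E[Vg(V)]=\mathbb E[T(V)g'(V)]$. Hence $T(V)=\delta^2+\mathbb E(\gamma M\mid V)$.

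Since $|t|\le\epsilon/\sqrt p$,
$$
|M-1|\le|t|(1+|N|)e^{|tN|}\le\epsilon\,e^{2|N|/\sqrt p}.
$$
Thus $\|M-1\|_p\le\epsilon(2e^{2p})^{1/p}\le11\epsilon$. Also $\mathbb E(\gamma\mid W,N)=\mathbb E(\gamma\mid W)$. By Jensen's inequality,
$$
\|T(V)-r^2\|_p\le\|\mathbb E(\gamma\mid W)-s^2\|_p+11\epsilon.\tag{4}
$$

*Step 2: integration by parts.* Let $\zeta(v)=\Phi^{-1}(\mathbb P(V\le v))$. Then $\zeta(V)$ is standard normal and $\Phi'(\zeta)\zeta'=q$. Put
$$
D(v)=v-r\zeta(v),\qquad H(v)=\int_v^\infty D(w)q(w)\,dw.
$$
Then $H=Tq-r\Phi'(\zeta)=(T-r/\zeta')q$. By the arithmetic–geometric mean inequality,
$$
D'H=\big(T+r^2-r(T\zeta'+1/\zeta')\big)\,q\le(\sqrt T-r)^2q .
$$
Because $W$ is bounded, $\zeta(v)-v/\delta$ is bounded and $q$ has Gaussian tails. As $\int Dq=0$, it follows that $D^{p-1}H\to0$ at $\pm\infty$. Integrate $D^pq=-D^{p-1}H'$ by parts on a finite interval, use the last display, and let the interval increase to $\mathbb R$. This gives
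$$
\mathbb ED(V)^p\le(p-1)\,\mathbb E\Big[D(V)^{p-2}\big(\sqrt{T(V)}-r\big)^2\Big].
$$
By Hölder's inequality,
$$
\|D(V)\|_p\le\sqrt p\,\big\|\sqrt{T(V)}-r\big\|_p\le\frac{\sqrt p}{s}\,\|T(V)-r^2\|_p.\tag{5}
$$
Finally, $W-s\zeta(V)=D(V)-\delta N+(r-s)\zeta(V)$, where $0\le r-s\le\delta$ and $\|N\|_p\le\sqrt p$. By (F1),
$$
\|W-sZ\|_p\le\|W-s\zeta(V)\|_p\le\|D(V)\|_p+2p\epsilon .
$$
Combine this with (4) and (5), using $s\le1$ and $11\sqrt p\le8p$. ∎

## 3. Proof of Theorem 1(a)

### The Stein identity

Keep $n$ and $h$ fixed. For a finite point configuration $\mathbf x$ of any size, put
$$
S_{\mathbf x}(x)=\sum_{y\in\mathbf x}K_x(y)-n\mu(K_x),\qquad F(\mathbf x)=h^{-1}\|S_{\mathbf x}\|.
$$
With $X=(X_1,\dots,X_n)$ we have $W=n^{-1/2}(F(X)-\mathbb EF(X))$. This is bounded, since $0\le F(X)\le2nk$. Adding a point $y$ to $\mathbf x$ changes $F$ by
$$
\begin{aligned}
a(y;\mathbf x)&=\int\big(|S_{\mathbf x}(y+hu)+K(u)|-|S_{\mathbf x}(y+hu)|\big)\,du\\
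&=\int K(u)\int_0^1\operatorname{sgn}\big(S_{\mathbf x}(y+hu)+\theta K(u)\big)\,d\theta\,du .
\end{aligned}\tag{6}
$$
Thus $|a|\le k$, and $a(y;\mathbf x)$ depends only on the points of $\mathbf x$ in $[y-h,y+h]$.

Let $X'$ be an independent copy of $X$, and set
$$
a_i(y)=a(y;X_{<i},X_{>i}),\qquad b_i(y)=a(y;X'_{<i},X_{>i}),\qquad\bar b_i=b_i-\mu(b_i).
$$
Replacing the observations one at a time gives
$$
F(X)-F(X')=\sum_{i=1}^n\big(b_i(X_i)-b_i(X_i')\big).
$$
Let $W_i=W-n^{-1/2}a_i(X_i)$. The triple $(W_i,a_i,b_i)$ involves neither $X_i$ nor $X_i'$.

Take $Y\sim\mu$, $U$ uniform on $[0,1]$ and $I$ uniform on $\{1,\dots,n\}$, independent of each other and of everything else. For $g\in C^1$,
$$
\begin{aligned}
\mathbb E[Wg(W)]&=n^{-1/2}\,\mathbb E\big[(F(X)-F(X'))g(W)\big]\\
&=n^{-1/2}\sum_i\mathbb E\big[\bar b_i(X_i)\,g(W_i+n^{-1/2}a_i(X_i))\big]\\
&=n^{-1/2}\sum_i\mathbb E\big[\bar b_i(Y)\big(g(W_i+n^{-1/2}a_i(Y))-g(W_i)\big)\big]\\
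&=\mathbb E\big[a_I(Y)\bar b_I(Y)\,g'(W_I+n^{-1/2}Ua_I(Y))\big].
\end{aligned}
$$
The second equality integrates out $X_i'$. The third replaces $X_i$ by $Y$ and uses $\mu(\bar b_i)=0$. So (3) holds with
$$
\gamma=a_I(Y)\bar b_I(Y),\qquad\eta=n^{-1/2}\big(Ua_I(Y)-a_I(X_I)\big),\qquad B=2k,\qquad\epsilon=n^{-1/4}.
$$
Moreover,
$$
\Gamma:=\mathbb E(\gamma\mid X,X')=\frac1n\sum_{i=1}^n\big(\mu(a_ib_i)-\mu(a_i)\mu(b_i)\big),\qquad\mathbb E\Gamma=s^2.\tag{7}
$$

### Concentration

**Lemma 4.** *Let $\chi(y)$ be a measurable function of $y$ and of three finite point configurations. Suppose that $|\chi|\le1$ and that $\chi(y)$ depends only on the points in $[y-h,y+h]$. If the configurations are independent i.i.d. samples from $\mu$ of any fixed sizes, then*
$$
\|\mu(\chi)-\mathbb E\mu(\chi)\|_p\le A\sqrt{pP}\qquad(p\ge2).
$$

*Proof.* We may assume $P\le1/4$, since otherwise the bound is trivial. Translate so that $0$ is a median of $\mu$. Let
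$$
J_j=[jh,(j+1)h),\qquad J_j^+=[(j-1)h,(j+2)h).
$$
Split $\mathbb Z$ into six classes according to $j \bmod 3$ and whether $j\ge0$. Within one class the intervals $J_j^+$ are disjoint, and their union $Q$ has $\mu(Q)\le\frac12+P\le\frac34$. The sum $\Sigma=\sum_j\int_{J_j}\chi\,d\mu$ over this class depends only on the points in $Q$.

First replace each sample, of size $m$ say, by a Poisson process of intensity $m\mu$. The terms of $\Sigma$ become independent. They are bounded by $\mu(J_j)$, and $\sum\mu(J_j)^2\le P$. By (F2), $\|\Sigma-c\|_p\le A\sqrt{pP}$ in the Poisson model, where $c$ is the Poisson mean.

A sample of size $m\ge1$ is the Poisson process conditioned to have $m$ points. The number of Poisson points outside $Q$ is independent of the points in $Q$. So conditioning multiplies the expectation of a nonnegative function of the points in $Q$ by at most
$$
\frac{\max_l\mathbb P\big(\mathrm{Poisson}(m\mu(Q^c))=l\big)}{\mathbb P(\mathrm{Poisson}(m)=m)}\le A,
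$$
by Stirling's formula and $\mu(Q^c)\ge1/4$. (This is a standard comparison, also used in [8].) Applying it to each nonempty sample gives $\|\Sigma-c\|_p\le A\sqrt{pP}$ in the original model.

Sum over the six classes, and use $\|\xi-\mathbb E\xi\|_p\le2\|\xi-c\|_p$, which holds for every constant $c$. ∎

Apply Lemma 4 to $a_i/k$, $b_i/k$ and $a_ib_i/k^2$, with the three samples $X_{<i}$, $X'_{<i}$, $X_{>i}$. Since
$$
|\mu(a_i)\mu(b_i)-\mathbb E\mu(a_i)\,\mathbb E\mu(b_i)|\le k|\mu(a_i)-\mathbb E\mu(a_i)|+k|\mu(b_i)-\mathbb E\mu(b_i)|,
$$
each summand in (7) is within $Ak^2\sqrt{pP}$ of a constant in $L_p$. Hence
$$
\|\mathbb E(\gamma\mid W)-s^2\|_p\le\|\Gamma-\mathbb E\Gamma\|_p\le Ak^2\sqrt{pP}.
$$
By Lemma 3, for a suitable $A$ the variable
$$
\xi=\frac{s\,(W-sZ)}{Ak^2(\sqrt P+n^{-1/4})}
$$
satisfies $\|\xi\|_p\le p$ for all even $p\ge2$. Since $p!\ge(p/e)^p$, we get $\mathbb E\cosh(\xi/(2e))\le4/3$. Markov's inequality proves (a). ∎

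## 4. Proof of Theorem 1(b)

We compute the expectation of (7). In this section the constants in $O(\cdot)$ depend only on $K$. For $y$ with $f(y)>0$, put
$$
\Delta(y)=\min\Big\{1,\ \frac1{f(y)}\int_{-1}^1|f(y-hw)-f(y)|\,dw+\frac1{\sqrt{nhf(y)}}+P\Big\}.
$$
Then $\mu(\Delta)\le2\omega+\Lambda+P$. For $0\le t\le1$, put
$$
G(t)=\frac2\pi\iint K(u)K(v)\arcsin(t\rho(u-v))\,du\,dv=\frac{2\nu}\pi\int_{-1}^1\rho(w)\arcsin(t\rho(w))\,dw .
$$
The function $G$ is nondecreasing, $0\le G\le k^2$, and $\int_0^1G=\sigma^2$.

Let $t_i=(n-i)/(n-1)$. We claim that, for $2\le i\le n$,
$$
|\mathbb Ea_i(y)|+\big|\mathbb E[a_i(y)b_i(y)]-G(t_i)\big|\le\frac{C\Delta(y)}{\sqrt{1-t_i}}.\tag{8}
$$
The left side is at most $k+2k^2$, so we may assume that $\Delta=\Delta(y)$ is smaller than a suitable constant $c(K)<1$.

For $|u|,|v|\le\frac12$, let $\xi_u=K_{y+hu}(X_1)$. Then
$$
\mathbb E\xi_u\xi_v=h\int_{-1}^1K(u+w)K(v+w)f(y-hw)\,dw,\qquad|\mathbb E\xi_u|\le\kappa P,\qquad|\mathbb E\xi_v|\le3\kappa hf(y).
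$$
Therefore
$$
\operatorname{Cov}(\xi_u,\xi_v)=hf(y)\big(\nu\rho(u-v)+O(\Delta)\big).
$$
In particular, both variances are at least $hf(y)/2$, and the correlation of $\xi_u$ and $\xi_v$ is $r=\rho(u-v)+O(\Delta)$.

The sums that appear in formula (6) for $a_i(y)$ and $b_i(y)$ are
$$
S=S_{(X_{<i},X_{>i})}(y+hu),\qquad S'=S_{(X'_{<i},X_{>i})}(y+hv).
$$
Each uses $n-1$ observations, of which $n-i$ are shared, so their correlation is $t_ir$. Let $\hat S,\hat S'$ be their standardized versions. The pair $(\hat S,\hat S')$ is a sum of independent centred vectors, one for each observation, of length at most $C/\sqrt{nhf(y)}\le C\Delta$. Its covariance matrix has eigenvalues $1\pm t_ir\ge1-t_i$.

After normalization to identity covariance, these vectors have length at most $C\Delta/\sqrt{1-t_i}$, and their second moments sum to $2$. So (F3) approximates the law of $(\hat S,\hat S')$ on quadrants and half-planes by the corresponding normal law, with error $O(\Delta/\sqrt{1-t_i})$.

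Since $|\mathbb ES|\le\kappa$, we have $\operatorname{sgn}(S+\theta K(u))=\operatorname{sgn}(\hat S+\alpha)$ for $\theta\in[0,1]$, with a deterministic $\alpha=O(\Delta)$. The same holds for $S'$. Under the normal law, removing these shifts costs $O(\Delta)$. By (F4), uniformly in $\theta,\theta'\in[0,1]$,
$$
\begin{aligned}
\mathbb E\operatorname{sgn}(S+\theta K(u))&=O\big(\Delta/\sqrt{1-t_i}\big),\\
\mathbb E\big[\operatorname{sgn}(S+\theta K(u))\operatorname{sgn}(S'+\theta'K(v))\big]&=\tfrac2\pi\arcsin(t_ir)+O\big(\Delta/\sqrt{1-t_i}\big).
\end{aligned}
$$
The map $r\mapsto\arcsin(t_ir)$ is $(1-t_i)^{-1/2}$-Lipschitz on $[-1,1]$, so we may replace $r$ by $\rho(u-v)$. Integrating as in (6) proves (8).

By Lemma 4 with $p=2$, $\operatorname{Cov}(\mu(a_i),\mu(b_i))=O(P)$. Together with (8) and $|b_i|\le k$, this gives
$$
\mathbb E\big[\mu(a_ib_i)-\mu(a_i)\mu(b_i)\big]=G(t_i)+O\Big(\frac{\mu(\Delta)}{\sqrt{1-t_i}}+P\Big)\qquad(2\le i\le n).
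$$
The term $i=1$ contributes $O(1/n)$ to (7). Finally,
$$
\frac1n\sum_{i=2}^n(1-t_i)^{-1/2}\le2,\qquad\frac1n\sum_{i=2}^nG(t_i)=\sigma^2+O(1/n),
$$
the latter because $G$ is bounded and monotone. Averaging over $i$ proves (b). ∎

## 5. Zaitsev's theorem

It remains to compare parameters. Now $f$ and $K$ are fixed, and asymptotic notation may depend on both.

### The hypotheses and parameters of [15]

Assume $h=h_n\to0$ and $nh^2\to\infty$. Let $u_1$ be the uniform density on $[-h/2,h/2]$ and $L=\|f-u_1*f\|$. For Borel sets $E_n$, put
$$
\phi_n=\mu(E_n^c),\quad\beta_n=\inf_{E_n}f,\quad D_n=\sup_{E_n}f,\quad\lambda_n=\frac{\operatorname{Leb}(E_n)}{\sqrt{nh^2}},\quad\mathbb N_n=\int_{E_n}f^{3/2}.
$$
Let $\varepsilon_n$ be the supremum of $|\int H(u)(f(x-hu)-f(x))\,du|$ over $x\in E_n$ and $H\in\{K,K^2,|K|^3,\mathbf 1_{[-1/2,1/2]}\}$. With $\rho_n(x,y)=\mu(K_xK_y)/\sqrt{\mu(K_x^2)\mu(K_y^2)}$, let
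$$
R_n=\int_{E_n}\int_{-1}^1\Big|\mathbf 1_{E_n}(x+th)\,\varphi(\rho_n(x,x+th))\sqrt{f(x)f(x+th)}-\varphi(\rho(t))f(x)\Big|\,dt\,dx.
$$
The hypotheses are $0<\beta_n\le D_n<\infty$ and
$$
\phi_n+\varepsilon_n+\sqrt{\frac{D_n}{\beta_n}}\Big((\beta_nnh)^{-1/5}+\frac{\varepsilon_n}{\beta_n}\Big)+R_n+\lambda_n+D_nh+\frac{D_n^3P}{\beta_n^3}+\mathbb N_n\sqrt h\to0.\tag{9}
$$
The parameters contain an unspecified absolute constant, which we take to be any $A_0\ge1$:
$$
\begin{aligned}
\tau_n^*&=A_0\Big(\frac{\nu\kappa^2D_n}{\sigma^4\beta_n}\Big)^{3/2}\Big(P+\frac{256\kappa^2}{\sigma^2}\min\{P,D_nh\}\Big)^{1/2},\\
y_n&=A_0\big(\|K^3\|\lambda_n/\nu+\mathbb N_n\sqrt{h/\nu}\big),\\
\Omega_n&=\tfrac{1296}5(\tau_n^*)^2\log(1/\tau_n^*)+2P+2\phi_n+4\nu R_n/\sigma^2+L,\\
\partial_n&=A_0\Big(\kappa\sqrt{\Omega_n}+\frac{\nu\mathbb L_n+\varepsilon_n\mathbb M_n}{\sigma h}+\frac{\|K^3\|^2\lambda_n^2}{\sigma\nu^2}\Big).
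\end{aligned}
$$
Here, with both integrals over $\{(x,y)\in E_n^2:|x-y|\le h\}$, we set $\mathbb M_n=\iint\sqrt{f(x)/f(y)}\,dx\,dy$ and
$$
\mathbb L_n=\iint\sqrt{f(x)f(y)}\,\min\Big\{1-\rho_n^2,\ \frac{\|K^3\|}{(1-\rho_n^2)^{3/2}\nu^{3/2}\sqrt{nhf(x)}}\Big\}\,dx\,dy .
$$

The statement in [15] includes the assertion that all four parameters tend to zero. We have $P\to0$ by absolute continuity, and $L\le\omega\to0$ by continuity of translation in $L_1$. So (9) gives $\tau_n^*,y_n,\Omega_n\to0$. The inequalities $\iint\sqrt{f(x)f(y)}\le2h$ and $\min\{a,ba^{-3/2}\}\le b^{2/5}$ give $\mathbb M_n\le2h/\beta_n$ and $\mathbb L_n\le Ch(\beta_nnh)^{-1/5}$. Hence $\partial_n\to0$ as well.

### Comparison with Theorem 1

The following Marchaud-type estimate relates $\omega$ to $L$.

**Lemma 5.** *For a fixed density $f$, $\omega=o(\sqrt{L+h})$ as $h\to0$.*

*Proof.* Write $\omega(g)=\sup_{|t|\le h}\|g(\cdot+t)-g\|$. Let $u_j$ be the $j$-fold convolution of $u_1$, with $u_0$ the unit mass at $0$. For $j\ge1$, the density $u_j$ is symmetric and unimodal, and its maximum is at most $A/(h\sqrt j)$ by the local limit theorem. Its total variation is twice its maximum, so $\omega(u_j)\le A/\sqrt j$. Consequently
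$$
\omega(u_j*g)\le A\|g\|/\sqrt{j+1}\qquad(j\ge0,\ g\in L_1).
$$
For $m\ge1$ and $g\in C_c^1$, the decomposition
$$
f=\sum_{j=0}^{m-1}u_j*(f-u_1*f)+u_m*(f-g)+u_m*g
$$
therefore gives $\omega\le A\sqrt m\,L+A\|f-g\|/\sqrt m+h\|g'\|$. Given $\epsilon>0$, fix $g$ with $\|f-g\|\le\epsilon^2$ and take $m=\lceil\epsilon^2/(L+h)\rceil$. Since $L+h\to0$, we obtain $\limsup\omega/\sqrt{L+h}\le2A\epsilon$. ∎

*Proof of Theorem 2.* Cover a fixed unit interval of positive mass by intervals of length $2h$. This shows that $h=O(P)$, and hence $n^{-1/2}=o(P)$. By the Cauchy–Schwarz inequality and (9),
$$
\Lambda\le\phi_n+\sqrt{\frac{\operatorname{Leb}(E_n)}{nh}}=\phi_n+\sqrt{\lambda_n}\,n^{-1/4}=\phi_n+o(\sqrt P).
$$
For large $n$ we have $\Omega_n\ge P+\phi_n+L$, and $\Omega_n\to0$. Together with Lemma 5, this gives
$$
\omega+\Lambda+P+n^{-1}=o(\sqrt{\Omega_n}).\tag{10}
$$
Since $\partial_n\ge\sqrt{\Omega_n}$, Theorem 1(b) shows that $|s-\sigma|\le\partial_n$ and $s\ge\sigma/2$ for large $n$.

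Next, $D_n\ge\beta_n$, $\kappa^2\ge\nu\ge k^2$ and $\nu/\sigma^2\ge1/2$. Hence
$$
\tau_n^*\ge\Big(\frac\nu{\sigma^2}\Big)^3\sqrt P\ge\frac{k^2\sqrt P}{4\sigma^2}.
$$
For large $n$ we also have $n^{-1/4}\le\sqrt P$, and therefore
$$
\frac{k^2(\sqrt P+n^{-1/4})}s\le\frac{4k^2\sqrt P}\sigma\le16\,\sigma\tau_n^*.\tag{11}
$$
Now (2) follows from Theorem 1(a) and $|W-\sigma Z|\le|W-sZ|+\partial_n|Z|$. The constant $A$ does not depend on $A_0$, so one may take $A_0=A$. ∎

## 6. Consequences

**Prokhorov distance.** Taking $x=z=\sigma\varepsilon$ in (2) gives the first bound of [15, Corollary 3]. Taking $x=A\sigma\tau_n^*\log(1/\tau_n^*)$ and $z=2\partial_n\sqrt{\log(\sigma/\partial_n)}$ shows that, for large $n$, the Prokhorov distance between the laws of $W/\sigma$ and $Z$ is at most
$$
A\tau_n^*\log(1/\tau_n^*)+A\sigma^{-1}\partial_n\sqrt{\log(\sigma/\partial_n)}.
$$
This implies the second bound.

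**Corollary 6 (moderate deviations).** *Fix $f$ and $K$, and suppose only that $h\to0$ and $nh\to\infty$. Then $s\to\sigma$ and $W\Rightarrow N(0,\sigma^2)$. Put $e_n=\sqrt P+n^{-1/4}$. If*
$$
0\le x=x_n=o\big(\min\{e_n^{-1/3},\ (\omega+\Lambda)^{-1/2}\}\big),
$$
*then $\mathbb P(W>\sigma x)$ and $\mathbb P(W\le-\sigma x)$ are both asymptotic to $1-\Phi(x)$.*

*Proof.* We have $P,\omega\to0$, and $\Lambda\to0$ by dominated convergence. Theorem 1 gives the first two assertions.

Put $\bar x=1+x$ and $t=\sqrt{e_n\bar x}$. Then $t\bar x\to0$ and $t/(e_n\bar x^2)\to\infty$. By Theorem 1(a),
$$
\mathbb P(|W-sZ|\ge t)=o(e^{-\bar x^2})=o(1-\Phi(x)).
$$
By Theorem 1(b), $\bar x^2|s-\sigma|\to0$, so $(\sigma x\pm t)/s=x+o(1/\bar x)$. Such a change of argument multiplies the normal tail by $1+o(1)$. ∎

Under Zaitsev's hypotheses, (10) and (11) give $\omega+\Lambda=o(\partial_n)$ and $e_n=O(\tau_n^*)$. So Corollary 6 contains [15, Theorem 5].

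For example, let $f$ be the standard normal density and $nh^2\to\infty$. Then $P,\omega=O(h)$ and $\Lambda=O((nh)^{-1/2})=o(\sqrt h)$. Corollary 6 covers $x=o(h^{-1/6})$, whereas the range in [15, Example 2] lies within $x=o(h^{-1/24})$.
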